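\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\CY}{\mathrm{CY}}
\newcommand{\Mt}{\widetilde M}
\newcommand{\Mb}{\overline M}
\newcommand{\Ms}{M_{\mathrm{sm}}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Sph}{\operatorname{Sph}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\res}{\operatorname{res}}
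\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pr}{\operatorname{pr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Stability conditions on tame $\CY_N$ algebras]{Quantum cohomology as the space of stability conditions of a tame $\CY_N$ algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that for every $N\ge3$ the principal component of the space of stability conditions of the $\CY_N$ category of a tame orbifold projective line with three orbifold points is, modulo spherical twists, the complement of the discriminant in its quantum cohomology. This covers the affine types $D$ and $E$ and the three elliptic types $E$.
\end{abstract}
\maketitle

\section{Introduction}

Bridgeland \cite{B} attached to a triangulated category $\D$ a complex manifold $\Stab(\D)$ on which the central charge $Z\in\Hom(K(\D),\C)$ is a local coordinate. Sutherland \cite{Su} computed a component of it for the $\CY_3$ category of the $A_2$ quiver. It is the universal cover of the space of cubics $z^3+az+b$ with non-zero discriminant, and the central charges are periods.

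In this paper we prove a theorem of this kind for affine and elliptic types, in every Calabi--Yau dimension $N\ge3$. Let $X$ be the orbifold projective line with three points of orders $a_i\ge2$, and assume
\[
\chi=\tfrac1{a_1}+\tfrac1{a_2}+\tfrac1{a_3}-1\ge0 .
\]
If $\chi>0$ then $\cC=D^b(\coh X)$ is the derived category of a quiver of affine type $D$ or $E$, and all these types occur. If $\chi=0$ the orders are $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, which give the elliptic types $E_6^{(1,1)}$, $E_7^{(1,1)}$, $E_8^{(1,1)}$. Let $\D$ be the $\CY_N$ category generated by $\cC$. For $\chi>0$ it is the finite dimensional derived category of the Ginzburg algebra. We study the component $\Stab^0(\D)$ containing slope stability on $X$.

Section two concerns the group $\Sph(\D)$ generated by the spherical twists in a full exceptional collection of $\cC$. Let $\tau=-\otimes\omega_X$ and $\Upsilon=\tau[2-N]$.

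\begin{thm}\label{aut}
Suppose $\Phi\in\Sph(\D)$ takes a slope stability condition to one whose slicing is at distance less than $1/10$ from that of a slope stability condition. Then $\Phi$ acts on $\Stab^0(\D)$ as a power of $\Upsilon$.
\end{thm}

Section three concerns the big quantum cohomology $M$ of $X$, which has dimension $n=a_1+a_2+a_3-1$. It is $\C^n$ if $\chi>0$, and the product of $\C^{n-1}$ with a half-plane if $\chi=0$. Let $\Delta\subset M$ be the discriminant and $\Mt$ the universal cover of $M\setminus\Delta$. The twisted periods \cite{D} with parameter $(N-2)/2$ define a map $Z:\Mt\to\Hom(K(\D),\C)$. In sections four and five we prove

\begin{thm}\label{stab}
The period map lifts to a covering $\Psi:\Mt\to\Stab^0(\D)$, equivariant for a surjection $\pi_1(M\setminus\Delta)\to\Sph(\D)$. It induces a biholomorphism along the bottom row of
\[
\begin{CD}
\Mt @>\Psi>> \Stab^0(\D) @>Z>> \Hom(K(\D),\C)\\
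@VVV @VVV\\
M\setminus\Delta @>\cong>> \Stab^0(\D)/\Sph(\D).
\end{CD}
\]
The Euler flow corresponds to the action of $\C$.
\end{thm}

Here and below we identify autoequivalences which act identically on $\Stab^0(\D)$. As a corollary, $\Sph(\D)$ acts freely and the quotient does not depend on $N$. For $\chi=0$ the quotient maps onto the space of framed elliptic curves, and the fibre consists of the smoothings, by terms of lower weight, of the corresponding simple elliptic singularity.

\begin{rmk}
The theorem of \cite{Su} was extended to all $N$ by Bridgeland, Qiu and Sutherland \cite{BQS}, to type $A_n$ by Ikeda \cite{I}, and to affine type $A$ by Wang \cite{W}. For $N=3$, Bridgeland and Smith \cite{BS} treat quivers of triangulated surfaces, among which is affine type $D$. All these results describe stability conditions by differentials on a Riemann surface, and none reaches type $E$. For $N=2$ the affine and elliptic cases were treated by Bridgeland \cite{B2} and Rota \cite{R}. For $\chi>0$, Theorem \ref{stab} establishes in integral dimension the description conjectured by Otani \cite[Conj.\ 5.17]{O}, following Ikeda and Qiu \cite{IQ}. To my knowledge the theorem is new in the six types $E$ for every $N\geq 3$, and in affine type $D$ for $N\ge4$.

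We do not prove that $\Stab^0(\D)$ is simply connected. By Theorem \ref{stab} this is equivalent to the faithfulness of the action of $\pi_1(M\setminus\Delta)$.
\end{rmk}

\section{Autoequivalences}

We first define $\D$ and its slope stability conditions. Theorem \ref{aut} then follows because spherical twists act trivially on the objects of the cluster category.

Write $\cC=D^b(A)$ for a finite dimensional algebra $A$. Let $\hat A=A\oplus A^\vee[-N]$ be the trivial extension and put $\D=\per\hat A$. This is the category generated by the $A$-modules over the Calabi--Yau completion \cite{K2}. The functor $\iota=-\otimes_A\hat A$ satisfies
\begin{equation}\label{hom}
\Hom_\D(\iota F,\iota G)=\Hom_\cC(F,G)\oplus\Hom_\cC(G,F[N])^\vee ,
\end{equation}
and derived autoequivalences of $A$ act on $\D$. If $F$ is exceptional then $\iota F$ is spherical, with twist $T_F$. The group $\Sph(\D)$ does not depend on the full exceptional collection, as any two are related by mutations and shifts \cite{Me}.

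Put $K=K(\cC)$ and $V=\Hom(K,\C)$, and let $\delta\in K$ be the class of an ordinary point, of degree one. All stability conditions are required to have the support property.

\begin{defn}
A slope stability condition is a point in the $\widetilde{\mathrm{GL}}{}^+_2(\R)$-orbit of $(\coh X,-\deg+i\rk)$.
\end{defn}

We recall some facts from \cite{GL,LM}. The Euler form $\langle\,,\rangle$ is positive semidefinite, with radical of rank one if $\chi>0$ and two if $\chi=0$. It is definite on the common kernel of $\rk$ and $\deg$, and indecomposables have $\langle F,F\rangle\le1$. The functionals $\rk$ and $\deg$ span the generalised $1$-eigenspace of $\tau$ on $V$, and $\deg\tau^{-1}F=\deg F+\chi\rk F$. Every indecomposable is slope semistable, and for $\chi>0$ indecomposable bundles are stable. By Serre duality the phases of indecomposables satisfy
\begin{equation}\label{gl}
\Hom_\cC(F,G)\ne0\quad\Longrightarrow\quad 0\le\phi(G)-\phi(F)\le1 .
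\end{equation}
The second summand of \eqref{hom} can thus be non-zero only if $\phi(G)-\phi(F)\ge2$. So $\iota$ preserves $\Hom^{\le1}$ on each heart $\cP(\psi,\psi+1]$, and we obtain stability conditions on $\D$ with the same hearts (cf.\ \cite{IQ}). In particular $K(\D)=K$.

\begin{lemma}\label{isom}
If $\chi=0$ then every isometry of $K$ is induced by an autoequivalence of $\cC$ preserving the set of slope stability conditions.
\end{lemma}
\begin{proof}
Autoequivalences preserve this set and act transitively on slopes \cite{LM}, so we may assume the isometry fixes $\delta$, and hence $\rk$. A root of rank one is the class of a line bundle, so we may assume it also fixes $[\mathcal O]$, and hence $\deg$. It then permutes the classes of simple torsion sheaves compatibly with $\tau$ and $\langle\mathcal O,-\rangle$. So it is induced by an automorphism of $X$ permuting points of equal order.
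\end{proof}

\begin{proof}[Proof of Theorem \ref{aut}]
Let $\Phi\sigma$ be close to $\sigma_1$, where $\sigma$ and $\sigma_1$ are slope stability conditions. For $F\in\cC$ indecomposable, $\Phi\iota F$ lies in a heart of $\sigma_1$. So it is $\iota F'$ for an indecomposable $F'$, whose $\sigma_1$-phase is within $1/10$ of the $\sigma$-phase of $F$. The summands of \eqref{hom} occur for phase differences $\le1$ and $\ge2$ respectively, so
\[
\dim\Hom_\cC(F',G')=\dim\Hom_\cC(F,G).
\]

Let $\bigoplus P_i$ be the canonical tilting bundle, with $P_0=\mathcal O$ and the other summands line bundles of positive degree. Choose $S_j$ with $\Hom^\bullet(S_j,P_i)=\C^{\delta_{ij}}$. The canonical algebra has global dimension at most $2$, so the $\iota S_j$ form a simple-minded collection, and hence so do the $\iota S_j'$.

The functor $\Phi$ extends to the derived category of $\hat A$. Let $\res$ be restriction along $\hat A\to A$, so that $\Hom(\iota F,\res G)=\Hom(F,G)$. Both $\Phi\res P_i$ and $\res P_i'$ satisfy $\Hom^\bullet(\iota S'_j,-)=\C^{\delta_{ij}}$, and this determines an object up to isomorphism \cite{KN}. Twists do not change a finite dimensional module modulo $\per\hat A$. The orbit category $\cC/\Upsilon$ embeds in $D^b(\hat A)/\per\hat A$ by \cite[Sect.\ 7]{K}, so $P_i'\cong\Upsilon^{k_i}P_i$ for some integers $k_i$.

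Now $\Hom(\mathcal O,\Upsilon^{k_i-k_0}P_i)\neq0$. If $k_i\ne k_0$ this forces $N=3$ and $k_i-k_0=-1$, but then the group is $\Ext^1(\mathcal O,P_i\otimes\omega_X^{-1})=\Hom(P_i,\omega_X^2)^\vee=0$. So all $k_i$ equal $k_0$. For $F$ indecomposable, $\Upsilon^{-k_0}F'$ and $F$ now have the same graded dimensions of $\Hom^\bullet(P_i,-)$. They have the same class, and by \eqref{gl} the same $\sigma$-phase. Hence $\Upsilon^{-k_0}\Phi$ fixes $\sigma$ and acts trivially on $K$, so it acts trivially on $\Stab^0(\D)$.
\end{proof}

\section{Periods}

This section collects what we need about $M$: the mirror theorems, the differential equations of the periods, and their behaviour at the boundary.

Let $t_0,\dots,t_{n-1}$ be flat coordinates, with $e=\partial_0$ the unit and $\partial_{n-1}$ the class of a point, and put $q=\exp t_{n-1}$. Thus $M=\{|q|<1\}$ if $\chi=0$. We write $\circ$ for the product and $\eta$ for the metric. The Euler field is
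\[
E=\sum d_kt_k\partial_k+\chi\,\partial_{n-1},\qquad d_0=1,\quad d_{n-1}=0,\quad 0<d_k<1\text{ otherwise}.
\]
Let $\Mb$ be the space with coordinates $(t_0,\dots,t_{n-2},q)$, including $q=0$. The discriminant in $M$ or $\Mb$ is $\Delta=\{\det(E\circ)=0\}$. Put
\[
\Ms=\{t_1=\dots=t_{n-2}=0\},\qquad |x|=\max\big(|t_0|,|t_1|^{1/d_1},\dots,|t_{n-2}|^{1/d_{n-2}},|q|^{1/\chi}\big),
\]
omitting the last term if $\chi=0$. A \emph{line} is an orbit of $e$. Its \emph{punctures} are its points on $\Delta$, and it is \emph{generic} if it has $n$ of them.

\begin{thm}\label{mirror} The following are known.
\begin{enumerate}
\item \cite{IST,ST,KS,MS} The structure constants $C_{kl}^m$ of $\circ$ are holomorphic on $\Mb$. The Frobenius manifold $M$ is that of a primitive form for a family of polynomials $f_t$ in three variables. This family unfolds universally the critical points of each member, $\partial_0f_t=1$, and the eigenvalues of $E\circ$ are the critical values.
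\item \cite{IST} If $\chi>0$ the $f_t$ are deformations of $x_1^{a_1}+x_2^{a_2}+x_3^{a_3}-q^{-1}x_1x_2x_3$.
\item \cite{MS,HR} If $\chi=0$ then over $\Ms$ the $f_t-t_0$ are the weighted homogeneous simple elliptic singularities of the given type, and $t_{n-1}$ is proportional to the period ratio of the elliptic curve at infinity. The other members have only simple singularities. The primitive form is $dx$ divided by a period of that curve. Every modular transformation lifts to an automorphism of the family.
\item \cite{IT,AGV} The middle homology of $Y_t=\{f_t+x_4^2+\dots+x_{N+1}^2=0\}$ can be identified with $K$ so that the Seifert form, suitably normalised, is the Euler form. On a generic line a distinguished basis of vanishing cycles is given by a full exceptional collection $(F_i)$. The anticlockwise loop around the $i$th puncture replaces a period $Z\in V$ by $Z\circ T_{F_i}^{-1}$, and a large circle replaces it by $Z\circ\Upsilon^{-1}$.
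\end{enumerate}
\end{thm}

For $\chi=0$, part (4) is Gabrielov's theorem \cite[Ch.\ 2]{AGV} for the Fermat member $\sum x_i^{a_i}$, together with the equivalence $\cC\cong\bigotimes D^b(A_{a_i-1})$ of \cite{KLM}. For $\chi>0$ all critical points are simple, because the Milnor lattice of any other singularity contains a sublattice with radical of rank two.

We also need the singularities $A_1,A_2,A_3,D_4$, which we call the \emph{auxiliary cases}. There $M=\Mb$ is the unfolding space, $\Ms$ is the $t_0$-axis, $\cC$ is the derived category of the Dynkin quiver and $\tau$ is its Auslander--Reiten translation. Put $d=1-2/h$ in these cases, with $h$ the Coxeter number, and $d=1$ for $X$. Set $\omega=(N-1-d)/2>0$ and $\kappa=(N-1)/2$.

Let $Z:\Mt\to V$ be given by the periods of the primitive form on $Y_t$. Put $\xi_k=E\circ\partial_k$ and $y_k=\xi_kZ$. The $\xi_k$ are a basis of the vector fields tangent to $\Delta$. The equations for twisted periods \cite{D} can be written
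\begin{equation}\label{sys}
y_0=\omega Z,\qquad \xi_l\,y_k=(\omega+1-d_k)\sum_m C_{kl}^m\,y_m .
\end{equation}
Up to non-zero constants the $y_k$ are the periods of a basis of the Brieskorn module of holomorphic forms. So they are a basis of $V$ at each point, and $Z$ is a local biholomorphism.

\begin{lemma}\label{local}
Suppose $0$ is a simple eigenvalue of $E\circ$ at $p\in M$. Near $p$ let $u$ be this eigenvalue, $e_u$ its idempotent and $\alpha$ the vanishing class.
\begin{enumerate}
\item $Z(\alpha)^2=C\,u^{N-1}\eta(e_u,e)(1+O(u))$ for a universal constant $C\neq0$.
\item Each $W\in V$ with $W(\alpha)=0$ is a combination of the $y_k$ with coefficients holomorphic at $p$. So the limit of $Z$ identifies $\Delta$ locally with $\{W:W(\alpha)=0\}$.
\item There are local coordinates at $p$ given by formulas in $Z$ and $\log Z(\alpha)$ which depend only on $\alpha$.
\end{enumerate}
\end{lemma}
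\begin{proof}
For (1), integrate in a Morse chart, noting that $\eta(e_u,e)$ is the inverse Hessian. The system \eqref{sys} has a logarithmic pole along $u=0$ whose residue has rank one and trace $\kappa$, and $(y_k(\alpha))$ is the solution of exponent $\kappa$. The coefficients in (2) solve the dual system. This has exponents $0,\dots,0,-\kappa$, and hence $n-1$ independent holomorphic solutions. These pair to zero with $(y_k(\alpha))$, which proves (2).

For (3), take $Z(\alpha)^{1/\kappa}$ and the functions $Z(\beta)+\epsilon\langle\beta,\alpha\rangle_\D Z(\alpha)$, where $\beta$ runs over a basis of a complement of $\alpha$. Here $\epsilon=-1/2$ for $N$ even and $\epsilon=\log Z(\alpha)/2\pi i\kappa$ for $N$ odd. These functions are single-valued and bounded, and are coordinates by (1) and (2).
\end{proof}

At the other points of $\Delta$ we only need continuity. Let $Z^{(2)}$ be the period map for $N=2$. If $\alpha$ vanishes along a path from the critical value $u$ to $0$, then by Fubini's theorem
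\begin{equation}\label{RL}
Z(\alpha)(x)=\text{const}\int_u^0v^{(N-4)/2}\,Z^{(2)}(\alpha)(x-ve)\,dv .
\end{equation}
There is a similar formula for the $y_k$.

\begin{lemma}\label{limit}
Consider a sequence in $\Mt$ whose image tends to $p\in M$, where $f_p$ has only simple singularities. Suppose a fixed distinguished basis is represented by polygonal paths with a bounded number of edges and convergent vertices. Then $Z$ and the $y_k$ are bounded, and limits may be taken under the integral in \eqref{RL}. In particular $Z$ tends to zero on the cycles vanishing at $p$.
\end{lemma}
\begin{proof}
Near a surface with simple singularities, periods are holomorphic on the finite Weyl cover and so are bounded. The function $v^{(N-4)/2}$ is uniformly integrable on such paths.
\end{proof}

The lemma applies along a ray in a holomorphic arc, where the critical values are Puiseux series. If instead such an arc tends to a point of $M$ with $|p|=0$, then rescaling by the Euler flow shows that $Z\to0$.

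\begin{lemma}\label{cusp}
On $\{q=0\}$ the operator $E\circ$ is nilpotent only at the origin. Along $\{q=0\}\setminus\Delta$ the system \eqref{sys} has a logarithmic pole with nilpotent residue of rank one.
\end{lemma}
\begin{proof}
At $q=0$ only constant maps contribute. So $\partial_{n-1}\circ\partial_k=0$ for $k\ne0$, which gives the residue. Moreover each orbifold point contributes as it does for a line with two orbifold points, whose mirror is a Laurent polynomial \cite{MT}. Hence the eigenvalues of $E\circ$ are $t_0$, twice, and the critical values of three polynomials $x^{a_i}+s_{i,a_i-1}x^{a_i-1}+\dots+s_{i,1}x+t_0$, where $t_0$ and the $s_{i,j}$ are coordinates. If all these vanish then the polynomials are $x^{a_i}$.
\end{proof}

For $p\in\Mb$ let $U$ denote a small neighbourhood and put $U^*=U\setminus(\Delta\cup\{q=0\})$.

\begin{lemma}\label{inv}
If $|p|\ne0$ then on each component of the preimage of $U^*$ in $\Mt$ there is a non-zero $W\in\Hom(K,\Z)$ which is a combination of the $y_k$ with coefficients holomorphic on $U$.
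\end{lemma}
\begin{proof}
The multiplicity $r$ of the eigenvalue $0$ at $p$ is less than $n$. This follows from Lemma \ref{cusp} if $q=0$, and otherwise from the fact that $K$ is not definite. The group $\pi_1(U^*)$ is generated by $r$ loops in a line, and a loop around $q=0$ if $p$ lies there. So the local vanishing classes span a proper invariant subspace of $K\otimes\mathbb Q$. The last loop acts unipotently on its annihilator, and so fixes a non-zero integral $W$. The coefficients of $W$ are single-valued. They extend over the general points of both divisors by Lemmas \ref{local} and \ref{cusp}, and hence over $U$.
\end{proof}

We have used that the loop around $q=0$ acts on $K$. In fact it acts by an isometry, as by Lemma \ref{local}(1) it takes distinguished bases to distinguished bases.

\begin{lemma}\label{flow}
Let $p\in\Delta\subset\Mb$ with $|p|\neq0$. There is a holomorphic combination $\xi$ of the $\xi_k$ near $p$ whose flow $\exp(w\xi)$ has a period $2\pi i\ell$ and contracts $U$ to $p$ as $\Re w\to-\infty$. Let $y\in\Delta\cap U$ lie on a generic line, with vanishing class $\alpha$. Then $\arg Z(\alpha)$ increases over one period along each orbit in $U^*$ starting close enough to $y$.
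\end{lemma}
\begin{proof}
Let $v_j$ be the distinct eigenvalues of $E\circ$ at $p$, and $e_j$ the corresponding idempotents near $p$. Put $\xi=\sum(E-v_je)\circ e_j$. It is divisible by $E$, and $\xi u=u-v_j$ for each eigenvalue $u$ near $v_j$. The power sums of the $u-v_j$, for each $j$, define a map $(\Mb,p)\to(\C^n,0)$ carrying $\xi$ to a linear field with positive integer weights.

This map is finite. Indeed its fibres are discrete where $q\ne0$, by finiteness of the Lyashko--Looijenga map of a simple singularity (see \cite{HR}). They are discrete in $\{q=0\}$ by Lemma \ref{cusp} and homogeneity. So the flow of $\xi$ is contracting, and at time $2\pi i$ it is a deck transformation, of some finite order $\ell$. We linearise the resulting circle action, with a unit multiple of $q$ as one coordinate.

On the orbit of $y$ use the coordinate $z=e^{w/\ell}$. We have $[\xi,e_u]=-e_u$, and the differential of the flow is bounded in the frame $(\partial_k)$ for $\Re w\le0$. So the nowhere vanishing function $\eta(e_u,e)$ is $O(|z|^{-\ell})$, and has winding number at least $-\ell$. On a nearby orbit $u$ has winding number $\ell$. By Lemma \ref{local}(1), $Z(\alpha)^2$ has winding number at least $(N-2)\ell>0$.
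\end{proof}

\section{Stability conditions}

We now construct $\Psi$. We first lift the period map near $t_0=\infty$. We then lift it on one special line, where it reduces to a Schwarz triangle map as in \cite{Su,BQS}. Finally a maximum principle carries the lift from line to line. The auxiliary cases are included throughout, as the construction is inductive.

For $\sigma\in\Stab(\D)$ and $W\in V$ let $\|W\|_\sigma$ be the supremum of $|W(F)/Z(F)|$ over semistable $F$. We write $m(F)$ for mass, $\phi^\pm(F)$ for the extreme phases, and $e^w\sigma$ for the action of $w\in\C$ which multiplies $Z$ by $e^w$. We use two forms of the deformation theorem \cite{B,Ba}.
\begin{itemize}
\item[(D1)] If $\|W\|_\sigma$ is less than an absolute constant, then the segment from $Z$ to $Z+W$ lifts. Along it $\log\|\cdot\|$, $\log m$ and $\phi^\pm$ change by $O(\|W\|_\sigma)$. So the norms define a complete Finsler metric.
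\item[(D2)] Let $Q$ be a quadratic form, on a quotient lattice of $K$ through which the central charges factor, with $Q\ge0$ on semistable classes. Then a path of central charges on whose kernels $Q$ is negative definite lifts, and $Q\ge0$ on semistable classes along it.
\end{itemize}
We often use that two lifts of a map from a connected space agree if they agree at one point.

\begin{lemma}\label{sub}
If $\sigma_w$ and $W_w$ depend holomorphically on $w$ in a disc, then $\|W_w\|_{\sigma_w}$ is subharmonic.
\end{lemma}
\begin{proof}
For $\epsilon>0$ let $s_\epsilon(w)$ be the supremum of $|W_w(F)/Z_w(F)|-\epsilon\log|Z_w(F)|$ over $\sigma_w$-semistable $F$. By the support property only finitely many classes matter locally. The existence of a semistable object of a given class is a closed condition, so $s_\epsilon$ is upper semicontinuous.

The ratio $W/Z$ of a semistable object is a convex combination of those of its stable factors, and these have no larger mass. So the supremum is attained on a stable object. This stays stable nearby, which gives the sub-mean value inequality for $s_\epsilon$. Now let $\epsilon\to0$.
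\end{proof}

\begin{rmk}\label{light}
Let $\alpha$ be primitive, and suppose that each $W$ with $W(\alpha)=0$ has bounded norm along a path. Taking $W$ integral, we see that semistable objects with class outside $\Z\alpha$ have mass at least some $c>0$. So a stable object of class $\alpha$ remains stable while $|Z(\alpha)|<c$.
\end{rmk}

For a Fermat polynomial $f=\sum x_i^{b_i}$ we have $K=\bigotimes\Z[x_i]/(1+x_i+\dots+x_i^{b_i-1})$, with $x_i$ acting as $\tau^{-1}$ on the $i$th factor. By Fubini's theorem the period of $f+t_0$ is a multiple of
\[
Z_f(\alpha)=\alpha(e^{2\pi i/b_1},e^{2\pi i/b_2},\dots).
\]
In the auxiliary cases $Z_f$ is the central charge of the Gepner stability condition $\sigma_f$ of \cite{KST}. There all indecomposables are stable, irreducible maps raise the phase by $1/h$, and \eqref{gl} holds with upper bound $d$. As before, $\sigma_f$ defines a stability condition on $\D$.

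Let $\Sigma$ be the universal cover of the part of $\Ms$ where $t_0\neq0$, or where $|t_0|>R_0|q|^{1/\chi}$ for a large constant $R_0$ if $\chi>0$. We base $\Mt$ in $\Sigma$.

\begin{lemma}\label{std}
On $\Sigma$ the period map has an injective lift to slope stability conditions, or to $\C\cdot\sigma_f$ in the auxiliary cases. It extends to a lift near $t_0=\infty$ on every line, whose distance from these stability conditions tends to zero as $t_0\to\infty$. The large circle acts by $\Upsilon$, and the loop around $q=0$ by an autoequivalence of $\cC$. For the lines meeting a given compact subset of $\Mb$, and $R$ large, the $\|y_k\|$ are uniformly bounded on $|t_0|=R$.
\end{lemma}
We call this the \emph{standard lift}.
\begin{proof}
The auxiliary cases follow from homogeneity and (D1).

Suppose $\chi=0$. On $\Ms$ we have $\partial_{n-1}\circ\partial_{n-1}=0$, so $Z=t_0^\omega(Z_0+t_{n-1}Z_1)$. By Theorem \ref{mirror}(4) this is $\tau$-invariant, so it is a combination of $\rk$ and $\deg$. Its restriction to the radical is proportional to the periods of the elliptic curve at infinity, so the two coefficients are independent over $\R$. At the Fermat point, an irreducible map in one tensor factor gives a non-zero map of indecomposables which rotates $Z$ by $\pi/b_i$. By \eqref{gl} the orientation is that of slope stability.

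Suppose $\chi>0$. Then $X=[\mathbb P^1/G]$ with $G$ finite. A $G$-torsor on a genus zero twisted curve cannot have non-trivial monodromy at exactly one marking. So on $\Ms$ the product $\partial_{n-1}\circ\partial_{n-1}$ is a multiple of $q^{2/\chi}e$. It is non-zero, since a single critical value would make $K$ definite. Thus \eqref{sys} restricts to a system of rank two. By homogeneity and Lemma \ref{cusp}, the monodromy of $t_0^{-\omega}Z$ at infinity is unipotent and non-trivial. So $Z$ is again a combination of $\rk$ and $\deg$. As this monodromy is $\tau^{-1}$, we find that $Z$ is a non-zero multiple of
\[
-\deg+\Big(\frac{i}{2\pi}(\chi\log t_0-t_{n-1})+\text{a convergent series in }qt_0^{-\chi}\Big)\rk .
\]
This has the required orientation.

In both cases $Z(\mathcal O)/Z(\delta)$ determines the Euler orbit in $\Sigma$, and $\C$ acts freely on $\Stab(\D)$. So the lift is injective. The large circle raises the phase of a point sheaf by $N-2$, so it acts by $\Upsilon$.

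The loop around $q=0$ acts by a unipotent isometry differing from the identity in rank one. Such an isometry is a transvection in a vector of the radical. After changing the equivalence $\cC\cong D^b(\coh X)$ if $\chi=0$, this vector is $\delta$, and the isometry is induced by tensoring with a line bundle. Near the point $p_0=(1,0,\dots,0)\in\Mb$ we therefore have
\[
Z=Z^{\mathrm{hol}}+\frac{k_0\,t_{n-1}}{2\pi i}\,Z^{\mathrm{hol}}(\delta)\rk,\qquad k_0\in\Z\setminus0,
\]
with $Z^{\mathrm{hol}}$ holomorphic. The solution $(y_0(\delta),y_{n-1}(\delta))$ of the rank two system is non-zero at $p_0$ and its second entry vanishes there, so $Z^{\mathrm{hol}}(\delta)(p_0)\ne0$.

For $\Im t_{n-1}$ bounded, the slope stability conditions near $p_0$ therefore give bounded norm to each fixed $W\in V$ and to $t_{n-1}\rk$. By (D1) the lift extends to a neighbourhood of $p_0$ minus $\{q=0\}$, with the $\|y_k\|$ bounded. The same is clear near the points of $\Sigma$. The Euler flow takes the points with $|t_0|$ large into such neighbourhoods, which proves the remaining claims.
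\end{proof}

We next define the special line $L_0$. If $\chi>0$ it is a line in $\Ms$ with punctures $t_0=\pm2$, and we put $(g,b)=(A_1,\infty)$. Otherwise we write the Fermat polynomial as $f=g+x^b$, ignoring squares, according to the table
\[
\begin{array}{c|cccccc}
f&A_2&A_3&D_4&E_6^{(1,1)}&E_7^{(1,1)}&E_8^{(1,1)}\\\hline
g&A_1&A_1&A_2&D_4&A_3&A_2\\
b&3&4&3&3&4&6
\end{array}
\]
Then $L_0$ is the line $g+T_b(x)+t_0$, where $T_b(2\cos\vartheta)=2\cos b\vartheta$. A subscript $g$ refers to the auxiliary case $g$. Put $s=N-d_g>2$.

On $L_0$ we have $Z=Z_g\otimes z$, where the components of $z$ solve
\begin{equation}\label{geg}
(t_0^2-4)z''+(3-s)t_0z'+\big((s/2-1)^2-b^{-2}\big)z=0 .
\end{equation}
For $b=\infty$ this is the rank two system above. Otherwise it is the equation of the integrals $\int(T_b(x)+t_0)^{s/2-1}dx$ produced by Fubini's theorem. The exponents are $0$ and $(s-1)/2$ at each puncture, and solutions grow with exponents $s/2-1\pm1/b$ at infinity.

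Let $z_0,z_1$ be solutions of exponent $(s-1)/2$ at the two punctures. They are independent, as otherwise they would grow with exponent at least $s-1$. By the symmetry $t_0\mapsto-t_0$ both have the dominant growth at infinity.

\begin{lemma}\label{tri}
There is a bipartite quiver $\Gamma=\Gamma_0\sqcup\Gamma_1$, of type $A_{b-1}$ or affine if $b=\infty$, with $\cC=\cC_g\otimes D^b(\Gamma)$. The maps between its projectives $P_i$ go from $\Gamma_0$ to $\Gamma_1$. On the upper half of $L_0$,
\[
Z(G\otimes P_i)=m_i\,Z_g(G)\,z_\epsilon\qquad(i\in\Gamma_\epsilon),
\]
where $(m_i)$ is the Perron--Frobenius vector. The singularities at the puncture of $z_\epsilon$ have type $g$ and vanishing lattices $K_g\otimes P_i$, $i\in\Gamma_\epsilon$.

Write $z_1/z_0=e^{i\pi\zeta}$. Then $\zeta$ maps the half-plane onto the triangle $\Theta$ bounded by $\Re\zeta=s/2$ and by the hyperbolic geodesics of the strip $0<\Re\zeta<1$ which join $1/b$ to its two ends.
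\end{lemma}
\begin{proof}
For $b<\infty$, the vanishing cycles of $T_b$ along straight paths give the bipartite quiver, and $z(P_i)$ is a multiple of $z_\epsilon$. The leading term of $z$ at infinity is an eigenvector of $\tau$ with eigenvalue $e^{-2\pi i/b}$. So after scaling $z_0$ and $z_1$ the multiples are the $m_i$, and $z_1/z_0\to e^{i\pi/b}$.

For $b=\infty$, a perturbation of $L_0$ gives a full exceptional collection in two blocks. On each block $Z$ is a multiple of $z_\epsilon$, by Lemma \ref{limit}. As $Z$ spans $\rk$ and $\deg$, with logarithmic term $\rk$, each block consists up to shift of bundles of a single slope. These are stable, so by Serre duality they are mutually orthogonal, and the singularities are nodes. The morphisms between the two blocks lie in a single degree. After shifting we obtain the projectives of a bipartite affine quiver. Their ranks are the $m_i$, and we may scale so that $z_1/z_0\to1$.

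The triangle $e^{i\pi\Theta}$ has angles $(s-1)\pi/2$, $(s-1)\pi/2$, $2\pi/b$ at the vertices $0,\infty,e^{i\pi/b}$. By Schwarz's theorem $z_1/z_0$ maps onto it or onto its reflection in the line through these vertices. For $b<\infty$ the monodromy at infinity fixes $e^{-i\pi/b}$, whereas for the reflected triangle its second fixed point would be $e^{3i\pi/b}$. For $b=\infty$ the reflection is excluded by Lemma \ref{std}.
\end{proof}

\begin{lemma}\label{strip}
For $0<\Re\zeta\le s-1$ there is a continuous family $\sigma_\zeta\in\Stab^0(\D)$ with central charge $G\otimes P_i\mapsto m_iZ_g(G)e^{i\pi\epsilon\zeta}$ for $i\in\Gamma_\epsilon$. For indecomposable $G$ the object $\iota(G\otimes P_i)$ is semistable of phase $\phi_g(G)+\epsilon\Re\zeta$.
\end{lemma}
\begin{proof}
Put $\theta=\Re\zeta$ and suppose first that $\theta<1$. If $g=A_1$ we use the $\widetilde{\mathrm{GL}}{}^+_2(\R)$-orbit of slope or Gepner stability. Otherwise the central charge is a multiple of $Z_f+wZ'$ with $|w|<1$, where $Z'$ is defined like $Z_f$ with the last root of unity conjugated. At $w=0$ we take the stability condition of Lemma \ref{std}. The phases are as stated, by \eqref{gl} applied to irreducible maps in either factor.

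We claim that $|Z'(\alpha)|\le|Z_f(\alpha)|$ for the class $\alpha$ of an indecomposable. Summing over tuples $x$ of non-trivial $b_i$th roots of unity, we have
\[
1\ge\langle\alpha,\alpha\rangle=\sum_x\Re\prod_i\frac{1-x_i}{b_i}\;|\alpha(x)|^2 ,
\]
and all the coefficients are non-negative. This gives $|Z'|^2\le\frac32,3,4,6$ in the last four columns of the table. The numbers $Z_f\ne0$ and $Z'$ are Eisenstein integers congruent modulo $\sqrt{-3}$, or Gaussian integers congruent modulo $2$. So either $|Z'|\le1$ or $Z'$ divides $Z_f$, except possibly when $b=6$ and $|Z'|^2=4$. In that case, with $\varrho=e^{2\pi i/3}$,
\[
6\ge|\alpha(\varrho,-\varrho)|^2+|\alpha(\varrho,\varrho)|^2+2|\alpha(\varrho,\bar\varrho)|^2+2|\alpha(\varrho,-1)|^2 .
\]
Here $Z'=\alpha(\varrho,-\varrho)$ is divisible by $2$. So is $\alpha(\varrho,\varrho)$, which therefore vanishes. Then $\alpha(\varrho,\bar\varrho)$ is divisible by $\sqrt{-3}$, and vanishes too. So $Z_f=\alpha(\varrho,-\bar\varrho)$ is divisible by $2$, which proves the claim.

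Now (D2) gives the lift on $|w|<1$, using $Q=|Z_f|^2-|Z'|^2$ on the image of $(Z_f,Z')$. The objects $G\otimes P_i$ have $Q=0$. The part of $\{Q\ge0\}$ with a given phase is a cone over a round disc. So wherever such an object is semistable, its stable factors have proportional images under $(Z_f,Z')$, and it remains semistable nearby. As semistability is closed, it holds on the whole disc.

Now let $1\le\theta\le s-1$ and let $\psi$ be generic. Consider the objects $G\otimes P_i$ with $i\in\Gamma_\epsilon$ and $G$ simple in $\cP_g(\psi-\epsilon\theta,\psi-\epsilon\theta+1]$. A morphism in $\cC$ from one with $\epsilon=0$ to one with $\epsilon=1$ has degree $k$ satisfying
\[
0\le\theta-1<k<\theta+1+d_g\le N .
\]
By \eqref{hom} they form a simple-minded collection in $\D$, so they are the simple objects of a heart of finite length. We take this as $\cP(\psi,\psi+1]$. For each $i$ it contains a heart of $\sigma_g$ as a Serre subcategory, so all $G\otimes P_i$ are semistable with the stated phases.

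Conversely, this semistability forces the above heart. The same holds for nearby $\zeta$, including those with $\theta$ slightly less than $1$. So the construction is independent of $\psi$, is continuous, and matches the family on the disc.
\end{proof}

Rescaling $\sigma_\zeta$ by $z_0$ lifts $Z$ on the closed upper half of $L_0\setminus\Delta$, and we normalise this lift to be standard near infinity. The lower half maps to the reflection of $\Theta$ in a geodesic side. This is the triangle $\Theta$ for the opposite orientation of $\Gamma$, reached by reflection functors, and the family on the disc is the same for both orientations. So we have lifts on both halves of $L_0$ which agree along one of the outer rays.

\begin{defn}
A lift of $Z$ on the universal cover of a punctured generic line is regular if
\begin{enumerate}
\item it is standard near infinity, and the loops of a distinguished system act by the twists $T_{F_i}$ in a full exceptional collection representing the vanishing cycles;
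\item the $\|y_k\|$ are bounded near the punctures;
\item on the $i$th path near its puncture, $\iota F_i$ is stable and each object of $\D$ has bounded mass and phases.
\end{enumerate}
\end{defn}

Let $\Pi=\pi_1(M\setminus\Delta)$. It is generated by the loops in any generic line.

\begin{thm}\label{exist}
The standard lift extends to $\Psi:\Mt\to\Stab^0(\D)$, equivariant for a surjection $\rho:\Pi\to\Sph(\D)$. It is regular on every generic line, and the $\|y_k\|$ are locally bounded on $\Mb$.
\end{thm}

This is clear for $A_1$, where $Z=t_0^\kappa$. By induction along the table we may assume it for $g$. The gluing in the next proof is of the kind used in \cite{BMS}.

\begin{lemma}\label{start}
Some generic line has a regular lift.
\end{lemma}
\begin{proof}
Let $p$ be the puncture of $L_0$ belonging to $\Gamma_0$; the other is treated in the same way. Let $\D_I\subset\D$ be generated by the $\cC_g\otimes P_i$ for $i\in\Gamma_0$. It is a direct sum of copies of $\D_g$.

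\emph{The lift on $\D_I$.} Versality gives maps $\pi_i:U\to M_g$ commuting with translation in $t_0$. The $y^g_k$ are the periods of a basis of the Brieskorn module of $g$. So the restriction of $Z$ to $K_g\otimes P_i$ is $\sum c_k\,(y_k^g\circ\pi_i)$, with $c_k$ holomorphic and $c_0(p)\ne0$. The restrictions of the $y_l$ are also holomorphic combinations of the $y^g_k\circ\pi_i$. For $k\ne0$ the field $\xi^g_k$ has positive weight, so $\|y^g_k\|\to0$ at the origin. By (D1), for $U$ small, the restriction of $Z$ lifts to an equivariant family $\sigma_I\in\Stab^0(\D_I)$. It is close to a rescaling of $(\Psi_g\pi_i)_i$, and the $y_l$ have bounded norm for it.

\emph{The lines.} The maps $\pi_i$ at the two punctures together give local coordinates on $M$. So we can choose generic lines $L_\varepsilon\to L_0$, for $\varepsilon>0$, whose parametrised images are fixed generic lines in $M_g$ scaled by the Euler flow for time $\log\varepsilon$. In $L_\varepsilon$ take the disc of radius $r\gg\varepsilon$ near $p$, and slit it along $\varepsilon$ times a fixed system of polygonal paths to infinity.

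On these slit discs each object of $\D_I$ has bounded phases, uniformly in $\varepsilon$ and $r$. This follows from regularity for $g$, Lemma \ref{std}, and the fact that real scaling preserves phases. By \cite{QW} the hearts of $\Stab^0(\D_I)$ have finite length and are connected by simple tilts, and only finitely many lie between two shifts of a given one. So only finitely many hearts $\cP_I(\psi',\psi'+1]$ occur for $\psi'$ in a bounded interval. By Lemma \ref{limit} the $y_k$ are bounded on the slit discs, and as $r\to0$ the charge $Z$ tends uniformly to a limit $Z_p$ vanishing on $K(\D_I)$.

\emph{Gluing.} On the segment of $L_0$ between the punctures, the phases of $z_0$ and $z_1$ are constant. Let $\A=\cP(\psi,\psi+1]$ be the heart there, for generic $\psi$. We choose the rescaling in $\sigma_I$ so that its phases agree with those of our lift on this segment. Pick $\nu>0$ such that $Z_p$ gives the simples of $\A$ outside $\D_I$ phases in $(\psi+2\nu,\psi+1-2\nu)$.

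Each heart $\B$ of $\Stab^0(\D_I)$ lies in a unique heart $\tilde\B$ of $\D$ having the same image in $\D/\D_I$ as $\A$. For existence, perform in $\D$ the simple tilts leading from $\A\cap\D_I$ to $\B$. They are tilts at rigid simples, so $\tilde\B$ has finite length, $\B$ is a Serre subcategory, and the other simples are unchanged modulo $\D_I$ \cite{KQ}. For uniqueness, an object of another such heart has its $\tilde\B$-cohomology in non-zero degrees in $\B$. This cohomology vanishes, as there are no negative extensions between the object and $\B$.

Take $r$ so small that, for each of our finitely many $\B$, the simples of $\tilde\B$ outside $\D_I$ have $Z$-phases in $(\psi+2\nu,\psi+1-2\nu)$. For $|\psi'-\psi|<\nu$ let $\sigma$ have central charge $Z$ and heart $\cP(\psi',\psi'+1]=\tilde\B$, where $\B=\cP_I(\psi',\psi'+1]$. As $\psi'$ increases, the heart of this $\sigma$ is tilted only at simples of least phase, which lie in $\D_I$. So by the uniqueness of $\tilde\B$, $\sigma$ is independent of $\psi'$. Taking $\psi'$ generic shows that it is continuous. Twists in objects of $\D_I$ commute with $\B\mapsto\tilde\B$, so $\sigma$ extends equivariantly across the slits.

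Condition (3) holds because only finitely many hearts occur, and because $\sigma_I$-stable objects are $\sigma$-stable. The vanishing objects are $\sigma_I$-stable near their punctures by induction and Remark \ref{light}. For (2), finiteness lets us choose $\psi'$ at each point so that the phases of all simples are bounded away from $\psi'$ and $\psi'+1$. Then $\|y_k\|$ is at most a constant times the maximum of $|y_k(S)/Z(S)|$ over the simples $S$, which is bounded.

\emph{Assembly.} Let $H^\pm$ be the two closed halves of $\{|t_0|\le R\}\subset L_\varepsilon$ with the two open discs removed. For $\varepsilon$ small, the lifts on $L_0$ deform to lifts on $H^\pm$ which agree along a ray. The lift on each disc agrees with that on $H^+$ at a point near the middle segment, where both have heart $\A$. This gives an equivariant lift on the union of $H^+$ and the discs. The set $H^-$ is simply connected and meets this union in a connected set, so the lift extends over it. It is standard at $|t_0|=R$. The loops act by twists in objects $G\otimes P_i$ which form a full exceptional collection.
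\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Let $L_\lambda$, $0\le\lambda\le1$, be a smooth path of generic lines starting at the line of Lemma \ref{start}, and fix $R$ large. Suppose $L_\lambda$ has a regular lift. On the punctured disc $|t_0|\le R$ the functions $\|y_k\|$ are single-valued, bounded, and subharmonic by Lemma \ref{sub}. So they are bounded by their values on $|t_0|=R$. By Lemma \ref{std} we obtain
\begin{equation}\label{bound}
\|y_k\|\le C\quad\text{on }|t_0|\le R,
\end{equation}
where $C$ depends only on $R$ and on a compact subset of $\Mb$ met by the lines.

Choose a smooth isotopy of these discs which is a translation near each puncture. Its velocity is a bounded combination of the $\xi_k$. By \eqref{sys}, along each trajectory the $y_k$ satisfy a linear differential equation with uniformly bounded coefficients. Hence $Z(\lambda')-Z(\lambda)$ is a combination of the $y_k(\lambda)$ with coefficients $O(|\lambda'-\lambda|)$, and each $y_k(\lambda')$ is a bounded combination of them.

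By \eqref{bound} and (D1) the lift extends to $L_{\lambda'}$ whenever $|\lambda'-\lambda|$ is less than a constant independent of $\lambda$. It moves a bounded distance, and stays regular by Lemma \ref{local}(2) and Remark \ref{light}. So we reach $\lambda=1$ in finitely many steps.

Thus the standard lift continues along every path avoiding the non-generic lines, and all its branches satisfy \eqref{bound}. By (D1) each branch extends to a ball whose radius is locally bounded below on $M\setminus\Delta$. The non-generic lines form a hypersurface, so the lift continues along every path and defines $\Psi$. Equivariance holds on one generic line, and hence everywhere.
\end{proof}

\section{Coverings}

It remains to show that $\Psi$ is a covering whose deck group lies in $\Pi$. From now on we exclude the auxiliary cases. The main tool is a Liouville theorem for stability conditions, which we apply to limits of orbits in the manner of Brody. Its proof uses a perturbed maximum principle of Omori--Yau type.

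\begin{lemma}\label{brody}
Let $\sigma_w$ be a holomorphic map $\C\to\Stab(\D)$ with $\|\partial_wZ_w\|$ bounded. Suppose $Z_{w+iT}=Z_w\circ\varphi$ for some $T>0$ and $\varphi\in\operatorname{Aut}K$. Then $\sigma_w=e^{\mu w}\sigma_0$ for some $\mu\in\C$.
\end{lemma}
\begin{proof}
By (D1), masses change by a factor of at most $e^{C|v|}$ between $w$ and $w+v$. So $Z_w$ has exponential growth. By the periodicity, its components lie in a finite dimensional translation invariant space $\mathcal V$ of exponential polynomials. For $F$ semistable at $w$ put
\[
f_{F,w}(v)=Z_{w+v}(F)/Z_w(F).
\]
These functions form a bounded subset of $\mathcal V$. We claim that they lie in the convex hull $J$ of the finitely many functions $e^{\mu v}\in\mathcal V$.

Suppose not, and fix a Hermitian norm on $\mathcal V$. There is $f_0\in\mathcal V$ such that $\sup|f_{F,w}-f_0|>\max_{f\in J}|f-f_0|$. For $\epsilon>0$ maximise
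\[
|f_{F,w}-f_0|^2-\epsilon\log|Z_w(F)|-2C\epsilon\sqrt{1+|w|^2}
\]
over all such pairs $(F,w)$. Since $\log|Z_w(F)|\ge-C|w|-\text{const}$, only bounded $w$ and finitely many classes matter. As in Lemma \ref{sub} the maximum is attained with $F$ stable. The Laplacian in $w$ is non-positive there, so $|\partial_wf_{F,w}|^2=O(\epsilon)$. But $\partial_wf=f'-f'(0)f$. So as $\epsilon\to0$ the maximisers accumulate at an exponential which realises the supremum, a contradiction.

For $F$ stable we now have $f_{F,w}(v)=\sum p_\mu(w)e^{\mu v}$, with $p_\mu$ real and locally holomorphic, hence locally constant. So $\partial_wf_{F,w}=0$, and $Z_w(F)=e^{\mu_Fw}Z_0(F)$ for some $\mu_F$. Suppose $F$ first became strictly semistable at some point of a path. All its stable factors would have the exponent $\mu_F$, so they would be aligned nearby, and $F$ would have been strictly semistable earlier. So $F$ is stable for all $w$.

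If $F,G$ are stable and $\Hom(F,G[k])\ne0$, then $0\le\phi(G)+k-\phi(F)\le N$ for all $w$, by Calabi--Yau duality. Hence $\mu_F=\mu_G$. As $\D$ is not a non-trivial direct sum, all the exponents agree.
\end{proof}

By uniqueness of lifts, $\Psi(\exp(wE)x)=e^{\omega w}\Psi(x)$. We let $\C$ act on $\Mt$ by the Euler flow. Let $\Lambda$ be the group generated by lifts to $\Mt$, preserving $\Sigma$, of the following automorphisms of $M$:
\begin{itemize}
\item the Euler flow for time $2\pi i/\omega$, lifted by the action of $\C$;
\item translation of $t_{n-1}$ by $2\pi i$;
\item if $\chi=0$, the modular automorphisms of Theorem \ref{mirror}(3), each composed with the Euler flow for the time, depending on $t_{n-1}$, which cancels its effect on the primitive form.
\end{itemize}
Each of these transforms $Z$ by an isometry of $K$. By Lemmas \ref{isom} and \ref{std}, it is intertwined by $\Psi$ with an autoequivalence of $\cC$, first on $\Sigma$ and hence everywhere. So $\rho$ extends to $\Pi'=\Pi\Lambda$. The group $\Pi'\times\C$ moves every point into a fixed compact subset of $\{|x|=1\}\subset\Mb$.

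Let $F_1,\dots,F_n$ be any objects whose classes span $K$. At $\Psi(x)$ we have
\begin{equation}\label{scale}
|x|^\omega\le C\max_im(F_i),
\end{equation}
where for $\chi=0$ the constant depends on a bound $|q|\le r<1$. Indeed by homogeneity we may take $|x|=1$. Then compactness, Lemma \ref{inv} and Theorem \ref{exist} give a non-zero integral $W$ with $\|W\|\le C$, and $|W(F_i)|\le\|W\|\,m(F_i)$.

\begin{prop}\label{proper}
Let $x_j\in\Mt$ be a sequence such that the $\Psi(x_j)$ converge after translation by elements of $\rho(\Pi')\times\C$. Then a subsequence of the $x_j$ converges after translation by elements of $\Pi'\times\C$. Consequently $\Psi$ is a covering.
\end{prop}
\begin{proof}
Suppose not. We may assume that the images of the $x_j$ tend to $p\in\Delta\cup\{q=0\}$ with $|p|=1$, and that the $x_j$ lie in one component $\widetilde U$ of the preimage of $U^*$. If $p\in\Delta$ take $\xi$ and $\ell$ from Lemma \ref{flow}. Otherwise take $\xi=\partial_{n-1}$ and $\ell=1$. On $\widetilde U$ the flow for time $2\pi i\ell$ is an element of $\Pi'$. Let $\Phi$ be its image under $\rho$.

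The curves $\Psi(\exp(w\xi)x_j)$ are defined on half-planes exhausting $\C$, and have bounded speed by Theorem \ref{exist}. Translate them so that they converge at $w=0$. By completeness a subsequence converges to an entire curve $\sigma_w$. The corresponding conjugates $\Phi_j$ of $\Phi$ satisfy $\Phi_j\sigma_0\to\sigma_{2\pi i\ell}$. So their actions on $K$ lie in a finite set, and we may assume that they coincide. Then $\Phi_j\sigma_0=\sigma_{2\pi i\ell}$ for large $j$, and Lemma \ref{brody} gives $\sigma_w=e^{\mu w}\sigma_0$.

Autoequivalences preserve the least mass of an object, so $\mu$ is real. Thus $\Phi_j$ preserves a norm on $V$, and has some finite order $k$ on $K$. It follows that $\Phi^k$ acts on all of $\Stab^0(\D)$ as the element $2\pi ik\ell\mu$ of $\C$. If $p\notin\Delta$, the finite order already contradicts Lemma \ref{cusp}.

So let $p\in\Delta$. On the orbits in the last part of Lemma \ref{flow} the vanishing object is stable, by regularity. Its phase increases over a period, so $\mu>0$.

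On the orbit of $x_j$, for $\Re w\le0$, the function $\|\xi Z-\mu Z\|$ is periodic, bounded and subharmonic. On $\Re w=0$ it tends to zero as $j\to\infty$. So for large $j$ it is uniformly small on the whole half-plane. By (D1) the mass of every object then tends to zero as $w\to-\infty$. This contradicts \eqref{scale}, as the orbit tends to $p$.

For the last claim, consider the largest radius of a ball as in (D1) about $\Psi(x)$ over which $\Psi$ has a section through $x$. It is locally bounded below and invariant under $\Pi'\times\C$. By the first claim it is bounded below over each compact subset of $\Stab^0(\D)$. So $\Psi$ lifts paths.
\end{proof}

Let $\pr:\Mt\to M$ be the projection. Let $\gamma_\infty\in\Pi$ be the large circle, which preserves $\Sigma$ and has $\rho(\gamma_\infty)=\Upsilon$.

\begin{lemma}\label{desc}
For each deck transformation $h$ of $\Psi$ there is a holomorphic map $\bar h:M\to M$ with $\pr\circ h=\bar h\circ\pr$.
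\end{lemma}
\begin{proof}
Let $y$ be a puncture of a very general line, with loop $\gamma$ and vanishing class $\alpha$. By Lemma \ref{local}(2) we may assume that the limit $Z_y$ has kernel $\Z\alpha$ in $K$. Put $\beta=h\gamma h^{-1}$, so that $\Psi\beta=\rho(\gamma)\Psi$.

We first show that a power of $\beta$ lies in $\Pi$. Fix $x\in\Mt$. By Proposition \ref{proper} a subsequence of $\gamma_j\beta^j\exp(w_jE)x$ converges, for some $\gamma_j\in\Pi'$ and $w_j\in\C$. Comparing least masses bounds $\Re w_j$, and the first generator of $\Lambda$ lets us bound $\Im w_j$. So we may take $w_j$ constant. The autoequivalences $\rho(\gamma_j\gamma^j)$ then act on $K$ through a finite set. As $Z$ is a local coordinate, two of the maps $\gamma_j\beta^j$ agree on an open set, and so everywhere.

Thus $\beta^k=\gamma'\lambda$ with $k>0$, $\gamma'\in\Pi$ and $\lambda\in\Lambda$. Now $\rho(\lambda)\in\Sph(\D)$ takes a slope stability condition to another, so it is a power of $\Upsilon$ by Theorem \ref{aut}. As $\Psi$ is injective on $\Sigma$, $\lambda$ is the same power of $\gamma_\infty$. Hence $\beta^k\in\Pi$.

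So near $y$ the map $\pr\circ h$ is single-valued on the $k$-fold cover $u=z^k$, $z\ne0$. It extends holomorphically over $z=0$ as a map to $M$. Indeed if $\chi=0$ its last coordinate takes values in a half-plane, and so extends. Masses are bounded on sectors by regularity, so by \eqref{scale} the functions $t_0,\dots,t_{n-2}$ and $q$ are bounded. Finally $q$ has a single-valued logarithm, so its extension does not vanish.

Let $p\in M$ be the image of $y$. Along a ray $Z$ tends to $Z_y\neq0$, so $|p|\ne0$. We have $p\in\Delta$, as a stable object becomes massless. By Lemma \ref{limit} the cycles vanishing at $p$ lie in $\Z\alpha$, so $0$ is a simple eigenvalue at $p$. Since $Z\circ h=Z$, in the coordinates of Lemma \ref{local}(3) at $y$ and $p$ the map $\pr\circ h$ is the identity. So it is invariant under $\gamma$ and holomorphic at $y$.

Such loops $\gamma$ generate $\Pi$, so $\pr\circ h$ descends to $M\setminus\Delta$. It extends over a point of each component of $\Delta$, and hence over $M$ by Hartogs' theorem.
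\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
By Theorem \ref{exist} and Proposition \ref{proper} we need only show that each deck transformation $h$ of $\Psi$ lies in $\Pi$.

Let $L$ be a line in $\Ms$. If $\chi=0$ then $q\circ\bar h$ is constant on $L$ by Liouville's theorem. For the standard lift on $L$, with $\arg t_0$ bounded, the mass of a fixed object is $O(|t_0|^\omega\log|t_0|)$. So \eqref{scale} gives $|\bar h(x)|=O(|t_0|^{1+\epsilon})$ for every $\epsilon>0$. It follows that on $L$ the functions $t_k\circ\bar h$ with $0<d_k<1$ are constant. So is $q\circ\bar h$, being a polynomial without zeros, and $t_0\circ\bar h$ has degree one. Thus $\bar h$ maps $L$ affinely onto a line $L'$.

Hence there is $\gamma\in\Pi$ such that, for $x\in\Sigma$ far out on a ray in $L$, the point $x'=\gamma hx$ lies in the domain of the standard lift over $L'$. Then $\Psi(x')=\rho(\gamma)\Psi(x)$ is close to a slope stability condition. By Theorem \ref{aut}, $\rho(\gamma)$ is a power of $\Upsilon$. Multiplying $\gamma$ by a power of $\gamma_\infty$, we may assume $\rho(\gamma)=1$. So $\gamma h$ is a deck transformation and $\Psi(x')=\Psi(x)$.

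In particular $Z(x')$ vanishes on the common kernel of $\rk$ and $\deg$. After rescaling to $t_0=1$, the point $x'$ is as close as we like to $p_0$ if $\chi>0$, and to a fixed point of $\Ms$ if $\chi=0$. There the periods of a basis of that kernel are $n-2$ holomorphic functions with independent differentials which vanish on $\Ms$, so they cut it out. Therefore $x'\in\Sigma$, and $x'=x$ by Lemma \ref{std}. A deck transformation with a fixed point is trivial, so $h=\gamma^{-1}\in\Pi$.
\end{proof}

\end{document}
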